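\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathcal C}
\newcommand{\BQP}{\mathsf{BQP}}

\title[Computation by Coulomb collisions]{Computation by Coulomb collisions: the dynamics of electrons in empty space is BQP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sc Abstract.} {\footnotesize
We consider the Schr\"odinger equation for $N$ electrons in $\RR^3$, with Coulomb repulsion and no external field. The initial state is a Slater determinant of Gaussians of equal width. We prove that estimating the mean number of electrons in a cube at a later time is complete for quantum polynomial time. The problem stays hard if every electron starts either at rest or with one fixed common velocity. The Hamiltonian has no adjustable parameter, and the computation is written in the initial positions.

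On the analytical side, we show that a suitably arranged beam acts on slow electrons through instantaneous collision operators. A beam electron passing at distance $\beta$ causes decoherence of order $\beta^{-4}$, while a triangle of such electrons imprints a cubic phase of order $\beta^{-3}$. Many collisions therefore add up to a nonlinear unitary kick.

On the computational side, we show that these kicks, together with the repulsion between the slow electrons, execute any quantum circuit at polynomial cost.}

\section{Introduction}

This paper is about the following thought experiment. Some electrons are placed at rest along a line in empty space. A beam of further electrons is sent past them, and after a while one counts the electrons inside a cube. We prove that predicting the average count is exactly as hard as general quantum computation.

In atomic units, and with all spins parallel, the state is an antisymmetric function $\Psi(t)\in L^2(\RR^{3N})$ that solves
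\begin{equation}\label{sch}
i\partial_t\Psi=-\frac12\sum_{j=1}^N\Delta_j\Psi+\sum_{j<j'}\frac1{|x_j-x_{j'}|}\,\Psi .
\end{equation}
We take uncorrelated initial data,
\begin{equation}\label{init}
\Psi(0)=\frac{\phi_1\wedge\dots\wedge\phi_N}{\|\phi_1\wedge\dots\wedge\phi_N\|},\qquad
\phi_j(x)=(\pi\sigma^2)^{-3/4}\,e^{-|x-q_j|^2/2\sigma^2+iv_j\cdot x}.
\end{equation}

Since Feynman \cite{Fey}, the simulation of equations like \eqref{sch} has been a main motivation for quantum computers. Quantum algorithms for Coulomb dynamics are available (see e.g.\ \cite{Kas,FWS}). The converse question is whether this particular equation is hard, that is, whether it can simulate every problem in the class $\BQP$ of quantum polynomial time. The hardness results for particle dynamics that we know of all put the computation into the Hamiltonian.

Childs, Gosset and Webb \cite{CGW} proved the universality of multi-particle quantum walks, with the circuit encoded in the graph; see also \cite{BHST}. Jordan, Krovi, Lee and Preskill \cite{JKLP} treated scattering in $\phi^4$ theory. There the circuit is encoded in classical sources depending on space and time, and the validity of perturbation theory is assumed. They point out that hardness for the actual laws of physics is heuristically plausible, since quantum computers are built from ordinary matter, but their construction keeps the apparatus outside the simulated system. The closest result to ours is due to Zheng, Leng, Liu and Wu \cite{ZLLW}. They prove $\BQP$-hardness for $-\Delta+V$ on a cube, where $V$ is a smooth two-body potential designed from the circuit.

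For the Coulomb Hamiltonian itself, the known hardness results concern ground state energies. They hold in a fixed basis \cite{OIWF} and, by a recent preprint \cite{OAI}, in the continuum, with clamped nuclei whose positions carry the instance. These results do not address time evolution.

\medskip
We obtain three results. The main one is the $\BQP$-completeness of \eqref{sch}--\eqref{init} (Theorem~\ref{main}). Compared with the works above, there is no graph, trap, source or clamped nucleus. The interaction is the physical one, the dynamics is autonomous and translation invariant, and the observable is the one-particle density. The second result derives from \eqref{sch} a programmable collisional dynamics for the slow electrons (Theorem~\ref{coll}). The third shows that this dynamics executes quantum circuits (Theorem~\ref{gates}).

The starting point is an idea of Adami, Hauray and Negulescu \cite{AHN}, which goes back to Joos and Zeh \cite{JZ}. When a fast particle in the state $\chi$ meets a slow one, the collision can be treated as instantaneous. The fast particle undergoes the scattering operator $S^X$, in which the position $X$ of the slow particle is a parameter. The density matrix of the slow particle is multiplied by the collision function
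\[
I_\chi(X,X')=\la S^{X'}\chi|S^X\chi\ra ,
\]
and then evolves as if the fast particle were absent. In \cite{AHN} the time scales are separated by a small mass ratio, and the effect of interest is decoherence, that is $|I_\chi|<1$. Here the scales are separated by a small velocity ratio, and we use the \emph{phase} of $I_\chi$. We arrange the collisions so that the product of many collision functions is close to $e^{-i(f(X)-f(X'))}$, for a prescribed $f$.

Two obstacles have to be overcome. The first is that every beam electron carries away some information about $X$, and many collisions are needed. The resulting decoherence turns out to be small enough for $f$ of degree at most three. The second is that distant charges produce only harmonic functions $f$, so they cannot confine a particle. Confinement is recovered by alternating kicks with short free flights.

Several other ingredients are borrowed. The last mechanism is the strong focusing of accelerator physics \cite{CLS}. The short-time limits through which we use it, and the passage from quadratic phases to dilations, come from control theory \cite{DN,CP,BP}. The universality of Gaussian and cubic gates is due to Lloyd and Braunstein \cite{LB}; see \cite{ABC,Rud} for quantitative developments. The use of Coulomb repulsion to entangle particles is familiar from ion traps \cite{CZ}, and our two-qubit gate is the optical one of \cite{KLM}. Apart from standard facts on quantum circuits, we prove everything we need from these constructions.

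Theorem~\ref{main} is a worst-case statement about the nonrelativistic equation \eqref{sch}. The hard instances are very dilute, and the polynomials involved have large degree. Nothing is claimed about bound molecules or about the feasibility of the experiment.

\medskip
The paper is organized as follows. Section~\ref{prel} fixes the notation and defines the problem and the effective dynamics. Section~\ref{res} states the results. In Section~\ref{secI} we compute the effect of a burst of collisions, and in Section~\ref{secG} we determine which operations the kicks generate. The proofs of the theorems are in Section~\ref{proofs}, except for membership in $\BQP$, which is in the Appendix.

\section{Preliminaries}\label{prel}

\subsection{Notation}\mbox{}

\smallskip\noindent\textbullet\ $\|\cdot\|$ is the $L^2$ norm. We write $\|u\|_{(k)}$ for the maximum of $\|Ou\|$ over all products $O$ of at most $k$ coordinates and partial derivatives. Estimates involving these norms refer to Schwartz functions.

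\smallskip\noindent\textbullet\ $C$ denotes an absolute constant, which may change from line to line. The letter $\Lambda$ denotes an integer $\ge8$, so constants can be absorbed into powers of $\Lambda$.

\smallskip\noindent\textbullet\ We set $f_1\wedge\dots\wedge f_N=(N!)^{-1/2}\det f_j(x_{j'})$. By Hadamard's inequality its norm is at most $\prod\|f_j\|$. Hence, for orbitals of norm at most one,
\begin{equation}\label{had}
\|f_1\wedge\dots\wedge f_N-f_1'\wedge\dots\wedge f'_N\|\le\sum_j\|f_j-f_j'\|.
\end{equation}

\noindent\textbullet\ For $\C\subset\RR^3$, the operator $\N_\C=\sum_j\mathbf 1_\C(x_j)$ counts the electrons in $\C$. Its expectation is the integral of the one-particle density over $\C$.

\smallskip\noindent\textbullet\ The plane spanned by $e_1,e_2$ is identified with $\mathbb C$.

\smallskip\noindent\textbullet\ Except in Definition~\ref{ED} and Theorem~\ref{main}, lengths are measured in units of $\sigma$ and times in units of $\sigma^2$. Velocities are then multiplied by $\sigma$, and the Hamiltonian and the orbitals become
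\[
H=-\tfrac12\Delta+gV,\quad V(x)=\sum_{j<j'}|x_j-x_{j'}|^{-1},\quad g=\sigma,\qquad
\phi_{q,v}(x)=\pi^{-3/4}e^{-|x-q|^2/2+iv\cdot x}.
\]
We abbreviate $\phi=\phi_{0,0}$.

\subsection{The computational problem}

\begin{defi}\label{ED}
An instance of {\sc Electron Density} consists of an integer $\Lambda$ written in unary, positive integers $N,\sigma\le\Lambda$, a time $T\ge0$, vectors $q_j,v_j\in\RR^3$, and a cube $\C$ with edges parallel to the axes. The time, the vectors and the vertices of $\C$ are rational and of modulus at most $\Lambda$. It is promised that $\|\phi_1\wedge\dots\wedge\phi_N\|\ge\frac12$, and that the solution of \eqref{sch}--\eqref{init} satisfies
\[
\la\Psi(T)|\N_\C\Psi(T)\ra\ge\tfrac23\qquad\text{or}\qquad\la\Psi(T)|\N_\C\Psi(T)\ra\le\tfrac13 .
\]
The task is to decide which inequality holds.
\end{defi}

As usual, $\BQP$ is understood as a class of promise problems. The following problem is $\BQP$-complete \cite{NC}. A circuit on $n$ qubits is given, made of Hadamard gates $\mathsf H$, phase gates $\mathsf T=\operatorname{diag}(1,e^{i\pi/4})$ and controlled signs $\mathsf{CZ}$. It is applied to $|0\dots0\ra$. One must decide whether the Pauli operator $\mathsf X$ of the first qubit has expectation $\ge0.8$ or $\le-0.8$.

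\subsection{The register and its programmes}

The slow electrons, labelled $r=1,\dots,n$, form the \emph{register}. Their centres will follow a multiple of the solution of
\begin{equation}\label{Q}
\ddot Q_r=\sum_{r'\ne r}\frac{\sgn(r-r')}{(Q_r-Q_{r'})^2},\qquad Q_r(0)=r,\quad\dot Q_r(0)=0 .
\end{equation}
As long as $|Q_r-r|\le\frac14$ for all $r$, we have $|\ddot Q_r|\le4\sum k^{-2}<7$. Therefore $|Q_r-r|\le\frac14$ and $|\dot Q_r|\le2$ for $0\le t\le\frac14$, and we only use this interval. In this region the right-hand side of \eqref{Q} is Lipschitz in the maximum norm, uniformly in $n$. So Euler's scheme computes $Q_r(t)$ within $\epsilon$ in time polynomial in $n/\epsilon$.

Let $y_r\in\RR^3$ be the displacement of electron $r$ from its centre. We write
\[
X_r=y_r\cdot e_1,\qquad Y_r=y_r\cdot e_2,\qquad Z_r=X_r+iY_r,\qquad P_r=-i\partial_{X_r},
\]
and drop $r$ when only one electron is involved. Between collisions the register is governed by
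\begin{gather}
h(t)=-\frac12\sum_{r}\Delta_{y_r}+B(t,y),\qquad B(t,y)=\sum_{r<r'}w_{rr'}(t)\,\mathfrak b(y_r-y_{r'}),\label{h}\\
w_{rr'}=|Q_r-Q_{r'}|^{-3},\qquad \mathfrak b(y)=(y\cdot e_1)^2-\tfrac12(y\cdot e_2)^2-\tfrac12(y\cdot e_3)^2 .\nonumber
\end{gather}
Note that $(2n)^{-3}\le w_{rr'}\le8|r-r'|^{-3}$ and $|\dot w_{rr'}|\le C$. Let $U(t,s)$ be the propagator of $h$. Its Heisenberg equations are linear, and their matrix has bounded absolute row sums. Hence
\begin{equation}\label{Utame}
\|U(t,s)u\|_{(k)}\le C_k\|u\|_{(k)},\qquad \|(U(t,s)-1)u\|\le Cn|t-s|\,\|u\|_{(2)} .
\end{equation}

\begin{defi}
A \emph{step} is a quadruple $(r,m,c,\tau)$ with $1\le r\le n$, $m\in\{1,2,3\}$, and rational $c$ and $\tau>0$. When started at time $t$, it acts on $L^2(\RR^{3n})$ as a kick followed by a wait:
\[
U(t+\tau,t)\,e^{-ic\re Z_r^m}.
\]
A \emph{programme} is a list of steps $(r_l,m_l,c_l,\tau_l)$, $l=1,\dots,L$, of total duration $T\le\frac14$. We put $t_l=\tau_1+\dots+\tau_l$ and let $E_l$ be the action of step $l$ started at $t_{l-1}$.

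A \emph{track} is a list of normalized Schwartz functions $u_0=\phi^{\otimes n},u_1,\dots,u_L$. Its \emph{defect} is $\sum_l\|E_lu_{l-1}-u_l\|$. The programme and the track are \emph{$\Lambda$-bounded} if $n$, $L$, $|c_l|$, $1/\tau_l$ and $\|u_l\|_{(4)}$ are all at most $\Lambda$.
\end{defi}

Tracks are useful because cubic kicks may amplify high moments very quickly. We shall need moment bounds only for the $u_l$, and never for the product $E_l\cdots E_1u_0$.

Finally, let $a_r=(X_r+iP_r)/\sqrt2$ and $\nu_r=a_r^*a_r$. We identify $n$ qubits with a subspace of $L^2(\RR^{3n})$ by
\begin{equation}\label{code}
|\alpha_1\dots\alpha_n\ra=\prod_r(a_r^*)^{\alpha_r}\,\phi^{\otimes n},\qquad\alpha_r\in\{0,1\}.
\end{equation}

\section{Main results}\label{res}

\begin{thm}\label{main}
{\sc Electron Density} is $\BQP$-complete under deterministic polynomial-time many-one reductions. It remains $\BQP$-hard when every $v_j$ equals $0$ or $e_3$.
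\end{thm}

\begin{rem}
Consequently, unless every quantum computation can be simulated classically in polynomial time, no classical polynomial-time method computes the density of \eqref{sch}--\eqref{init} to this accuracy on all instances. This applies in particular to any efficient implementation of time-dependent density functional theory. The hard instances do not use high energies: the beam has speed one in atomic units, that is, a kinetic energy of about $13.6$~eV per electron.
\end{rem}

To state the approximation theorem behind this result, we associate a beam with a programme.

\begin{defi}[The beam]\label{beam}
Consider a $\Lambda$-bounded programme and positive integers $C_1,C_2$. Set
\[
R=\Lambda^{C_1},\qquad\beta=R^{14},\qquad D=\beta^{C_2},\qquad g=D^3 .
\]
The centres of the register electrons are $z_r(t)=DQ_r(t)e_1$.

Step $l$ receives a \emph{burst} of $M_l=m_lK_l$ beam electrons, where $K_l=\lceil|c_l|\beta^{m_l}/2\rceil$. If $c_l\neq0$, each complex solution $b$ of $b^{m_l}=\sgn(c_l)\beta^{m_l}$ is assigned to $K_l$ of them as their impact parameter $b_j$. Their arrival times $s_j$ are the numbers $t_{l-1}+k/D$, $k=1,\dots,M_l$, in any order. Their centres are
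\[
z_j(t)=z_{r_l}(s_j)+b_j+g(t-s_j)e_3 .
\]
Beam electrons have labels $j=n+1,\dots,N$. The initial state is
\[
\Psi_0=\phi_{z_1(0),\dot z_1(0)}\wedge\dots\wedge\phi_{z_N(0),\dot z_N(0)} .
\]
\end{defi}

Fix a smooth radial function $0\le\vartheta_0\le1$ on $\RR^3$, supported in the open unit ball and equal to $1$ on the ball of radius $\frac12$. Let $\vartheta(y)=\prod_{j\le N}\vartheta_0(y_j/R)$ and $z=(z_1,\dots,z_N)$. The passage from the moving frames to the laboratory is the map
\begin{equation}\label{J}
\J_tF=\mathcal A\big[e^{i\zeta(t)+i\dot z(t)\cdot x}\,(\vartheta F)(x-z(t))\big],\qquad
\mathcal A=\frac1{\sqrt{N!}}\sum_{\pi\in\mathfrak S_N}\sgn(\pi)\,\pi ,
\end{equation}
where $\zeta(0)=0$ and $\dot\zeta=-\ddot z\cdot z-\frac12|\dot z|^2-gV(z)$.

\begin{thm}\label{coll}
Let $C_1$ and $C_2$ exceed a suitable absolute constant. For every $\Lambda$-bounded programme and track, the beam of Definition~\ref{beam} has $N\le\beta^4$, and the balls of radius $R$ around the points $z_j(t)$ are disjoint for $0\le t\le T$. Moreover, there is a unit vector $\Gamma\in L^2(\RR^{3(N-n)})$ such that
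\[
\big\|e^{-iTH}\Psi_0-\J_T(u_L\otimes\Gamma)\big\|\le\sum_{l=1}^L\|E_lu_{l-1}-u_l\|+\frac1\Lambda .
\]
\end{thm}

Thus the register follows the programme and ends up almost unentangled with the beam. The last theorem says that programmes are universal.

\begin{thm}\label{gates}
Given a circuit with $\gamma\ge1$ gates on $n$ qubits and a rational $\epsilon\in(0,\frac18]$, one can compute in time polynomial in $n\gamma/\epsilon$ an integer $\Lambda\le(2n\gamma/\epsilon)^C$ and a $\Lambda$-bounded programme of duration at most $\epsilon$ with the following property. It has a $\Lambda$-bounded track of defect at most $\epsilon$ whose last vector is, up to a phase, the output state of the circuit in the encoding \eqref{code}.
\end{thm}

The three theorems are proved in Section~\ref{proofs}.

\section{Coulomb collisions. Computation of the kicks}\label{secI}

\subsection{A single passage}

Let a beam electron $j$ pass the register electron $r$ with impact parameter $b_j$, where $|b_j|=\beta\ge100R$. Their displacements satisfy $|y_j|,|y_r|\le R$, and $\eta_j\in\mathbb C$ denotes the transverse part of $y_j$. If the relative motion of the centres is straight, the interaction, up to a function of time alone, is
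\begin{equation}\label{Vj}
V_j(t,y)=\frac g{|d_j(t)+y_j-y_r|}-\frac g{|d_j(t)|},\qquad d_j(t)=b_j+g(t-s_j)e_3 .
\end{equation}

\begin{lem}\label{passage}
For $|y_j|,|y_r|\le R$,
\begin{gather}
R^{-1}|V_j|+|\nabla V_j|+|\nabla^2V_j|\le\frac{Cg}{(\beta+g|t-s_j|)^2},\label{Vjb}\\
\int_\RR V_j\,dt=-2\log\frac{|b_j+\eta_j-Z_r|}\beta .\label{Vji}
\end{gather}
\end{lem}

\begin{proof}
We have $|d_j+y|\ge\frac12(\beta+g|t-s_j|)$ whenever $|y|\le2R$, and this gives \eqref{Vjb}. For \eqref{Vji}, change variables to $\rho=g(t-s_j)$. Then use that, for fixed $w>0$ and $\rho_0\in\RR$,
\[
\int_{-A}^A\big(w^2+(\rho+\rho_0)^2\big)^{-1/2}d\rho=2\log(2A/w)+o(1)\qquad(A\to\infty).\qedhere
\]
\end{proof}

The part of the scattering operator $S^X$ of \cite{AHN} is therefore played by the multiplication operator
\begin{equation}\label{S}
S_b^Z=\exp\Big(2i\log\frac{|b+\eta-Z|}\beta\Big),
\end{equation}
which acts on the beam electron and depends on the position $Z$ of the register electron. It does not depend on $g$, and a single collision is not a small perturbation.

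\subsection{A burst}

\begin{prop}\label{burst}
Let $m\in\{1,2,3\}$, $0<|c|\le\Lambda$, $R\ge1$, $\beta\ge100R$ and $K=\lceil|c|\beta^m/2\rceil$. Let $b_1,\dots,b_{mK}$ list the solutions of $b^m=\sgn(c)\beta^m$, each $K$ times. Let $\chi_j\in L^2(\RR^3)$ have norm at most one and support in $|y|\le R$, with $|\chi_j|$ invariant under rotations about $e_3$. Then, for $|Z|\le R$,
\[
\Big\|\bigotimes_jS^Z_{b_j}\chi_j-e^{-ic\re Z^m}\bigotimes_je^{2i\re(\eta_j/b_j)}\chi_j\Big\|\le C\Lambda R^6\beta^{-1/2}.
\]
\end{prop}

\begin{proof}
Decompose
\[
\log\frac{|b_j+\eta-Z|}\beta=\log\Big|1-\frac Z{b_j}\Big|+\re\frac\eta{b_j}+\rho_j(\eta),\qquad
\rho_j(\eta)=\re\Big[\log\Big(1+\frac\eta{b_j-Z}\Big)-\frac\eta{b_j}\Big].
\]
On the disc $|\eta|\le R$ we have $|\rho_j|\le CR^2\beta^{-2}$. The function $\rho_j$ is harmonic and vanishes at the origin, so $\int\rho_j|\chi_j|^2=0$. The cross terms therefore vanish in
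\[
\Big\|\sum_j\rho_j(\eta_j)\bigotimes_{j'}\chi_{j'}\Big\|^2\le CKR^4\beta^{-4}\le C\Lambda R^4\beta^{-1}.
\]
The last inequality uses $m\le3$. Next, since $0\le2K\beta^{-m}-|c|\le2\beta^{-m}$,
\[
2\sum_j\log\Big|1-\frac Z{b_j}\Big|=2K\log\Big|1-\sgn(c)\frac{Z^m}{\beta^m}\Big|=-c\re Z^m+O(\Lambda R^{2m}\beta^{-m}).
\]
The inequality $|e^{i\alpha}-e^{i\alpha'}|\le|\alpha-\alpha'|$ concludes the proof.
\end{proof}

\begin{rem}
For a normalized $\chi$ as above, the same decomposition gives the collision function
\[
I_\chi(Z,Z')=\la S_b^{Z'}\chi|S_b^Z\chi\ra=\exp\Big(2i\log\frac{|b-Z|}{|b-Z'|}\Big)\big(1+O(R^4\beta^{-4})\big).
\]
A multipole of order $m$ and strength one takes about $\beta^m$ collisions, so the accumulated decoherence is $O(R^4\beta^{m-4})$. This is why we stop at $m=3$. The factor $e^{2i\re(\eta_j/b_j)}$ is the recoil of the beam electron. It must be kept, but it does not depend on $Z$.
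\end{rem}

\section{Operations generated by the kicks}\label{secG}

\subsection{Realizable families}

We consider families of unitary operators $G$ on $L^2(\RR^{3n})$. A family is indexed by $n$, by one or two register labels, and possibly by a parameter $c\ne0$. A member has \emph{size at most $\Lambda$} if $n,|c|,1/|c|\le\Lambda$. The family is \emph{tame} if for every $k$ there is $k'$ such that
\[
\|Gu\|_{(k)}\le\Lambda^{k'}\|u\|_{(k')}
\]
for all members of size at most $\Lambda$.

All families below are tame. Indeed, each of them conjugates coordinates and derivatives to polynomials of bounded degree, with coefficients bounded by $\Lambda^C$. In this section, operators that differ by a constant phase are identified.

\begin{defi}\label{realiz}
A tame family is \emph{realizable} if there are a constant $C$ and a polynomial-time algorithm with the following property. The input is $\Lambda$ in unary, a member $G$ of size at most $\Lambda$, and a rational time $t\in[0,\frac14-\frac1\Lambda]$. The output is a list of at most $C$ steps, of total duration at most $1/\Lambda$. Their entries are fractions with numerators and denominators bounded by $\Lambda^C$. When the list is started at time $t$, its action $E$ satisfies
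\[
\|(E-G)u\|\le\Lambda^{-1}\|u\|_{(C)} .
\]
\end{defi}

The families below also satisfy $\|(G_c-G_{c'})u\|\le\Lambda^C|c-c'|\,\|u\|_{(C)}$ for $c,c'$ of the same sign. So a parameter such as a square root or a value of $w_{rr'}$ may be replaced by a rational approximation. We do this without further mention.

\begin{lem}\label{closure}
Consider a tame family. Suppose that, from $\Lambda$, $G$ and $t$ as above, one can compute in polynomial time a product $G'$ of at most $C$ factors such that:
\begin{itemize}
\item[(i)] every factor is a member of size at most $\Lambda^C$ of one of finitely many fixed realizable families, except possibly one factor $U(t'+\tau,t')$, where $1/\tau$ is an integer in $[\Lambda,\Lambda^C]$;
\item[(ii)] $\|(G'-G)u\|\le\Lambda^{-1}\|u\|_{(C)}$ for every $t'\in[t,t+\Lambda^{-C}]$.
\end{itemize}
Then the family is realizable.
\end{lem}

\begin{proof}
Apply the hypothesis with $2\Lambda$ in place of $\Lambda$, and write $G'=G_k\cdots G_1$. In chronological order, replace each $G_j$ by its realization $E^{(j)}$ with parameter $\Lambda'=\Lambda^{C'}$. Replace the propagator by a step with $c=0$; it starts at a time $t'\le t+C/\Lambda'$. We have
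\[
E^{(k)}\cdots E^{(1)}-G'=\sum_jE^{(k)}\cdots E^{(j+1)}\,(E^{(j)}-G_j)\,G_{j-1}\cdots G_1 .
\]
By unitarity, tameness and \eqref{Utame}, the right-hand side applied to $u$ has norm at most $\Lambda^{C''}\Lambda'^{-1}\|u\|_{(C'')}$. Here $C''$ does not depend on $C'$. It suffices to take $C'$ large.
\end{proof}

We shall combine this lemma with Duhamel's formula in the form
\begin{equation}\label{duh}
\big\|\big(G^{-1}U(t'+\tau,t')G-e^{-iA}\big)u\big\|\le\sup_{0\le s\le1}\big\|\big(\tau G^{-1}h(t'+s\tau)G-A\big)e^{-isA}u\big\| .
\end{equation}
The notation $\mathcal O(\epsilon)$ stands for a polynomial of bounded degree in the coordinates and derivatives whose coefficients have absolute sum at most $\Lambda^C\epsilon$. Suppose that $\tau G^{-1}hG=A+\mathcal O(\sqrt\tau)$, that $e^{-isA}$ is tame uniformly in $s\in[0,1]$, and that $G^{\pm1}$ are realizable of size at most $(\Lambda/\tau)^C$. Taking for $1/\tau$ a large power of $\Lambda$, we then conclude that $e^{-iA}$ is realizable.

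\subsection{Lenses, rotations and couplings}

Let $d_\mu$ be the dilation $u\mapsto|\mu|^{-1/2}u(X/\mu)$ in the single variable $X=X_r$. It satisfies $d_\mu^{-1}Xd_\mu=\mu X$ and $d_\mu^{-1}Pd_\mu=P/\mu$. Let
\[
\xi_k=X\cos\frac{k\pi}4+P\sin\frac{k\pi}4,\qquad k=0,1,2,3 .
\]

\begin{prop}\label{list}
The following families are realizable:
\begin{itemize}
\item[(i)] $e^{-ic\,\xi_k^m}$, for $m=1,2,3$ and $c\ne0$;
\item[(ii)] $e^{-ic\,\xi_k^4}$, for $c>0$;
\item[(iii)] $e^{-icX_rX_{r'}}$ and $e^{-icP_rP_{r'}}$, for $r\ne r'$ and $c\ne0$.
\end{itemize}
\end{prop}

\begin{proof}
{\sl Step 1. Kicks.} For $m\le3$, the family $e^{-ic\re Z^m}$ is realized by a single step with small $\tau$, by \eqref{Utame}.

\smallskip
{\sl Step 2. Focusing.} Let $m\in\{2,3\}$ and $c>0$. The function $f=\re Z^m/m$ is harmonic, and $|\nabla f|^2=|Z|^{2m-2}$. With $G=e^{-i\lambda f}$ and $\lambda=\sqrt{2c/\tau}$,
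\[
\tau G^{-1}hG=\tau h+i\tau\lambda\nabla f\cdot\nabla+\tfrac12\tau\lambda^2|\nabla f|^2=c|Z|^{2m-2}+\mathcal O(\sqrt\tau).
\]
So $e^{-ic|Z|^2}$ and $e^{-ic|Z|^4}$ are realizable for $c>0$. Since $2X^2=|Z|^2+\re Z^2$, so is $e^{-icX^2}$ for $c>0$.

\smallskip
{\sl Step 3. Dilations.} Let $\mu<0$. Put $\lambda=(\mu-1)/\tau$ and $\lambda'=-\lambda/\mu$. Then
\begin{equation}\label{image}
e^{i\lambda'X^2/2}\,e^{-i\tau P^2/2}\,e^{i\lambda X^2/2}=d_\mu\,e^{-i\tau P^2/2\mu},
\end{equation}
because both sides conjugate $X$ to $\mu X+\tau P$ and $P$ to $P/\mu$. Both $\lambda$ and $\lambda'$ are negative, so the outer factors on the left are available from Step 2. The right-hand side applied to $u$ is within $\Lambda^C\tau\|u\|_{(2)}$ of $d_\mu u$.

Replacing $e^{-i\tau P^2/2}$ by $U(t'+\tau,t')$ in \eqref{image} causes an error of at most
\[
\int_0^\tau\big\|\big(h(t'+s)-\tfrac12P^2\big)e^{-isP^2/2}e^{i\lambda X^2/2}u\big\|\,ds .
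\]
The operator $h-\frac12P^2$ does not contain $P$. Conjugation by the two exponentials replaces $X$ by $(1+s\lambda)X+sP$, and $|s\lambda|\le1+|\mu|$. Hence this error is also at most $\Lambda^C\tau\|u\|_{(2)}$. By Lemma~\ref{closure}, $d_\mu$ is realizable for $\mu<0$. For $\mu>0$ we use $d_\mu=d_{-1}d_{-\mu}$.

\smallskip
{\sl Step 4. Powers of $X$.} For $\mu\ge1$,
\[
d_\mu^{-1}e^{-ic\mu^{-m}\re Z^m}d_\mu=e^{-ic\re(X+iY/\mu)^m},\qquad
d_\mu^{-1}e^{-ic\mu^{-4}|Z|^4}d_\mu=e^{-ic(X^2+Y^2/\mu^2)^2}.
\]
The phases differ from $cX^m$ and $cX^4$ by $\mathcal O(1/\mu)$. Taking for $\mu$ a large power of $\Lambda$, we get (i) and (ii) for $k=0$.

\smallskip
{\sl Step 5. Rotations.} For $c>0$ and $G=d_\mu$ with $\mu=\sqrt{\tau/c}$, we have $\tau G^{-1}hG=\frac c2P^2+\mathcal O(\tau)$. So $e^{-icP^2/2}$ is realizable. With $\alpha=\pi/4$, so is
\[
\mathcal R:=e^{-i\alpha(X^2+P^2)/2}=e^{-i\tan(\alpha/2)X^2/2}\,e^{-i\sin(\alpha)P^2/2}\,e^{-i\tan(\alpha/2)X^2/2}.
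\]
The identity is again checked on $X$ and $P$. Since $\mathcal R^8=-1$, the inverse of $\mathcal R$ is realizable too. As $\mathcal R^{-k}X\mathcal R^k=\xi_k$, this proves (i) and (ii).

\smallskip
{\sl Step 6. Couplings.} Let $\kappa=c/(2w_{rr'}(t))$ and $\omega_r=\sum_{r''\ne r}w_{rr''}(t)$. Let $G$ dilate $X_r$ by $\tau^{-1/2}$ and $X_{r'}$ by $-\kappa\tau^{-1/2}$. By \eqref{h} and the bound on $\dot w$, for $0\le t'-t\le\tau$ and $0\le s\le1$,
\[
\tau G^{-1}h(t'+s\tau)G=cX_rX_{r'}+\omega_rX_r^2+\kappa^2\omega_{r'}X_{r'}^2+\mathcal O(\sqrt\tau).
\]
The two squares commute with the first term and are removed by (i). Estimate \eqref{duh} and Lemma~\ref{closure} then show that $e^{-icX_rX_{r'}}$ is realizable. Conjugating both electrons by $\mathcal R^2$ gives $e^{-icP_rP_{r'}}$.
\end{proof}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem~\ref{coll}}

We write $O_*(\epsilon)$ for a quantity bounded by $\beta^C\epsilon$, where $C$ does not depend on $C_1,C_2$. Since $M_l\le3(\Lambda\beta^3/2+1)$, we have $N\le\beta^4$.

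Burst $l$ arrives during the \emph{window} $I_l=[t_{l-1},t_{l-1}+(M_l+1)/D]$. This window has length $O_*(1/D)$, so it lies in $[t_{l-1},t_l]$ when $C_2$ is large. Every $s_j$ is at distance at least $1/D$ from the ends of its window and from the other arrival times. For a beam electron $j$ of burst $l$ we write $r(j)=r_l$ and $I(j)=I_l$, and we define $V_j$ by \eqref{Vj} with $r=r(j)$.

\medskip\noindent{\bf Step 1. The moving frames.}
For $0\le t\le T$, distinct register electrons $r,r'$ and distinct beam electrons $j,j'$ satisfy
\begin{equation}\label{geo}
\begin{gathered}
|z_r-z_{r'}|\ge D/2,\qquad |z_j-z_{j'}|\ge g|s_j-s_{j'}|\ge D^2,\\
|z_j-z_r|\ge\tfrac18(D+g|t-s_j|)\ \text{ if } r\ne r(j),\qquad |z_j-z_{r(j)}-d_j|\le2D|t-s_j| .
\end{gathered}
\end{equation}
These bounds follow from $|Q_r-r|\le\frac14$ and $|\dot Q_r|\le2$. The last one implies $|z_j-z_{r(j)}|\ge\frac12(\beta+g|t-s_j|)$.

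The balls of radius $R$ around the centres are therefore disjoint. The $N!$ terms in \eqref{J} have disjoint supports, and so
\[
\|\J_tF\|=\|\vartheta F\|\le\|F\| .
\]
Let $\Omega=\{y:|y_j|\le R\text{ for all }j\}$. On $\Omega$ define
\[
W(t,y)=\ddot z\cdot y+g\big(V(z+y)-V(z)\big).
\]
The operator $H$ commutes with $\mathcal A$. A direct computation, using the choice of $\zeta$, and Duhamel's formula give
\begin{equation}\label{frame}
\big\|e^{-i(t''-t')H}\J_{t'}F(t')-\J_{t''}F(t'')\big\|\le\int_{t'}^{t''}\big\|\big(i\partial_t+\tfrac12\Delta-W\big)(\vartheta F)\big\|\,dt
\end{equation}
for every $F$ that is smooth on $[t',t'']\times\Omega$.

\medskip\noindent{\bf Step 2. Expansion of the interaction.}
We claim that
\begin{equation}\label{exp}
W=B+\sum_{j>n}\mathbf 1_{I(j)}(t)\,V_j+\mathrm{Rem},\qquad\int_0^T\sup_\Omega|\mathrm{Rem}|\,dt=O_*(1/D).
\end{equation}
There are $O_*(1)$ pairs of electrons, and they are of four kinds.

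\smallskip
(a) \emph{Two register electrons.} Expand in $y$. The linear terms cancel $\ddot z\cdot y$, by \eqref{Q}, $g=D^3$ and $\ddot z_j=0$ for $j>n$. The quadratic terms add up to $B$. The remainder is at most $CgR^3D^{-4}=CR^3/D$ per pair.

(b) \emph{Two beam electrons.} By \eqref{geo}, the contribution is at most $CgRD^{-4}=CR/D$.

(c) \emph{A beam electron $j$ and a register electron $r\ne r(j)$.} The contribution is at most $CgR(D+g|t-s_j|)^{-2}$. Its time integral is at most $CR/D$.

(d) \emph{A beam electron $j$ and $r(j)$.} By the last bound in \eqref{geo}, the contribution differs from $V_j$ by at most $CgRD|t-s_j|(\beta+g|t-s_j|)^{-3}$. The time integral of this is at most $CRD/g$. Moreover, by \eqref{Vjb},
\begin{equation}\label{tail}
\int_{\RR\setminus I(j)}\sup_\Omega|V_j|\,dt\le CRD/g=CRD^{-2}.
\end{equation}
This proves \eqref{exp}.

\medskip\noindent{\bf Step 3. The states of the beam.}
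For $0\le l\le L$ let $\Gamma_l(t)=\bigotimes_{j>n}\chi_j^l(t)$. If $j$ belongs to burst $l'$, the factor is
\[
\chi_j^l(t)=\begin{cases}
e^{it\Delta/2}\phi&\text{if }l'>l,\\
e^{i(t-t_{l'-1})\Delta/2}\,e^{2i\re(\eta_j/b_j)}\,e^{it_{l'-1}\Delta/2}\phi&\text{if }l'\le l .
\end{cases}
\]
These are normalized free Gaussians with momentum at most $2/\beta$. For $0\le t\le T$ they are bounded by $Ce^{-|y|^2/C}$, and so are their first two derivatives. Those with $l'>l$ are radial.

Fix $l$. Write $t_*=t_{l-1}$, $u=u_{l-1}$ and $G=e^{-ic_l\re Z_{r_l}^{m_l}}$. The next two steps prove
\begin{equation}\label{onestep}
\big\|e^{-i\tau_lH}\J_{t_*}\big(u\otimes\Gamma_{l-1}(t_*)\big)-\J_{t_l}\big(E_lu\otimes\Gamma_l(t_l)\big)\big\|\le\frac{\Lambda^C}R+O_*(1/D).
\end{equation}

\medskip\noindent{\bf Step 4. The collisions.}
For $t\in I_l$ and $y\in\Omega$ set
\[
F_1(t)=e^{-i\Theta(t)}\,u\otimes\Gamma_{l-1}(t_*),\qquad\Theta(t,y)=\int_{t_*}^t\sum_{j\text{ in burst }l}V_j(s,y)\,ds .
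\]
By \eqref{exp},
\[
\big(i\partial_t+\tfrac12\Delta-W\big)(\vartheta F_1)=\big(\tfrac12\Delta-B-\mathrm{Rem}\big)(\vartheta F_1).
\]
By \eqref{Vjb}, the first two derivatives of $\Theta$ are $O_*(1)$ on $\Omega$. Hence $\|(\frac12\Delta-B)(\vartheta F_1)\|=O_*(1)$. The window has length $O_*(1/D)$, so the right-hand side of \eqref{frame} over $I_l$ is $O_*(1/D)$.

Let $t^*$ be the right end of $I_l$. By \eqref{Vji} and \eqref{tail}, uniformly on $\Omega$,
\[
e^{-i\Theta(t^*)}=\prod_{j\text{ in burst }l}S^{Z_{r_l}}_{b_j}+O_*(D^{-2}).
\]
Now fix the positions of all electrons outside the burst, and apply Proposition~\ref{burst} with $\chi_j=\vartheta_0(\cdot/R)\chi_j^{l-1}(t_*)$. Square the resulting bound and integrate over the fixed positions. Since $\beta=R^{14}$, we obtain
\begin{equation}\label{afterburst}
\big\|\vartheta\big(F_1(t^*)-Gu\otimes\Gamma_l(t_*)\big)\big\|\le C\Lambda/R+O_*(D^{-2}).
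\end{equation}
If $c_l=0$, the burst is empty and \eqref{afterburst} is trivial.

\medskip\noindent{\bf Step 5. The wait.}
Let $F_2(t)=U(t,t_*)Gu\otimes\Gamma_l(t)$. It solves $i\partial_tF_2=(-\frac12\Delta+B)F_2$. The phase in $G$ has degree at most three, so \eqref{Utame} gives
\[
\|U(t,t_*)Gu\|_{(2)}\le\Lambda^C\|u\|_{(4)}\le\Lambda^{C+1}.
\]
In particular $\|F_2(t^*)-F_2(t_*)\|=O_*(1/D)$. So in \eqref{afterburst} we may replace $Gu\otimes\Gamma_l(t_*)=F_2(t_*)$ by $F_2(t^*)$, at a cost $O_*(1/D)$.

On $(t^*,t_l)$ no window is open. Therefore
\[
\big(i\partial_t+\tfrac12\Delta-W\big)(\vartheta F_2)=\sum_j\big(\nabla_j\vartheta\cdot\nabla_j+\tfrac12\Delta_j\vartheta\big)F_2-\mathrm{Rem}\,\vartheta F_2 .
\]
The terms with $j\le n$ have total norm at most $\Lambda^C/R$. Each term with $j>n$ is supported where $|y_j|\ge R/2$. Their total norm is thus at most $CNe^{-R^2/C}\le C/R$, because $N\le R^{56}$. Together with \eqref{frame}, \eqref{exp} and Step 4, this proves \eqref{onestep}.

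\medskip\noindent{\bf Conclusion.}
By \eqref{had},
\begin{equation}\label{cut0}
\|\Psi_0-\J_0\phi^{\otimes N}\|\le CNe^{-R^2/C}.
\end{equation}
Replacing $E_lu_{l-1}$ by $u_l$ in \eqref{onestep} costs at most $\|E_lu_{l-1}-u_l\|$. Since $e^{-itH}$ is unitary, the errors of the $L\le\Lambda$ steps simply add. With $\Gamma=\Gamma_L(T)$, the total error is at most the defect plus $\Lambda^C/R+\beta^C/D$. The last two terms add up to at most $1/\Lambda$ when $C_1,C_2$ are large. \qed

\subsection{Proof of Theorem~\ref{gates}}\mbox{}

\medskip\noindent{\bf Step 1. Polynomial generators.}
We use the generators
\begin{equation}\label{gens}
A_r=a_r+a_r^*-a_r^*a_r^2-a_r^{*2}a_r,\qquad\nu_r,\qquad\nu_r(\nu_r-1),\qquad\pm J_{rr'}=\pm(a_r^*a_{r'}+a_{r'}^*a_r).
\end{equation}
They have the decompositions
\begin{equation}\label{dec}
\begin{aligned}
A&=2\sqrt2\,\xi_0-\frac{\sqrt2}3\sum_{k=0}^3\cos\frac{k\pi}4\;\xi_k^3,&\nu&=\tfrac12(\xi_0^2+\xi_2^2-1),\\
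\nu(\nu-1)&=\frac16\sum_{k=0}^3\xi_k^4-\xi_0^2-\xi_2^2+\frac12,&J_{rr'}&=X_rX_{r'}+P_rP_{r'} .
\end{aligned}
\end{equation}
To check them, write $\xi_k=(e^{-ik\pi/4}a+e^{ik\pi/4}a^*)/\sqrt2$ and use $\sum_ke^{\pm ik\pi/2}=\sum_ke^{ik\pi}=0$. This gives
\[
\sum_k\cos\frac{k\pi}4\;\xi_k^3=\frac3{\sqrt2}\big(a^*a^2+a^{*2}a+a+a^*\big),\qquad\sum_k\xi_k^4=6\nu^2+6\nu+3 .
\]
The quartic terms in \eqref{dec} have positive coefficients. So, up to an additive constant, each generator $\mathsf A$ in \eqref{gens} is a sum of boundedly many terms $\mathsf A_k$ such that $e^{-i\delta\mathsf A_k}$, $\delta>0$, is realizable by Proposition~\ref{list}.

\medskip\noindent{\bf Step 2. The gates.}
We have $A|0\ra=|1\ra$ and $A|1\ra=|0\ra$. So $A_r$ preserves the space \eqref{code} and acts there as the Pauli operator $\mathsf X$. We only exponentiate $A_r$ on this space, where
\[
\mathsf T=e^{-7i\pi\nu/4},\qquad\mathsf H=\mathsf T^2e^{-i\pi A/4}\mathsf T^2 .
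\]
The operator $e^{-i\pi J_{rr'}/4}$ preserves $\nu_r+\nu_{r'}$. It maps $|11\ra$ to $-i(|20\ra+|02\ra)/\sqrt2$, where $|2\ra$ is the second excited state. The operator $e^{-i\pi\nu(\nu-1)/2}$ fixes $|0\ra$ and $|1\ra$, and changes the sign of $|2\ra$. Hence, on the space \eqref{code},
\[
\mathsf{CZ}=e^{i\pi J_{rr'}/4}\;e^{-i\pi\nu_r(\nu_r-1)/2}\,e^{-i\pi\nu_{r'}(\nu_{r'}-1)/2}\;e^{-i\pi J_{rr'}/4}.
\]
The circuit is thus a product of at most $C\gamma$ factors $e^{-i\pi\mathsf A/4}$, with $\mathsf A$ in \eqref{gens}.

Cut each factor into $M$ equal \emph{slices} $e^{-i\delta\mathsf A}$, with $\delta=\pi/4M$. Call \emph{ideal} the vectors obtained by applying the successive slices to $\phi^{\otimes n}$. An ideal vector is a combination of Hermite functions of degree at most two in each coordinate. A monomial of degree $k$ involves at most $k$ coordinates, so ideal vectors satisfy $\|u\|_{(k)}\le C_k$, uniformly in $n$.

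\medskip\noindent{\bf Step 3. The programme.}
Let $u$ be the ideal vector before a slice, and let $\mathsf A'$ be a partial sum of the $\mathsf A_k$. Taylor's formula gives
\[
\big\|e^{-i\delta\mathsf A_k}(u-i\delta\mathsf A'u)-\big(u-i\delta(\mathsf A'+\mathsf A_k)u\big)\big\|\le\delta^2\big(\|\mathsf A_k^2u\|+\|\mathsf A_k\mathsf A'u\|\big)\le C\delta^2 .
\]
By induction, $\prod_ke^{-i\delta\mathsf A_k}u$ is within $C\delta^2$ of $e^{-i\delta\mathsf A}u$, up to a phase.

By Lemma~\ref{closure}, this product is realizable. Apply Definition~\ref{realiz} with the parameter $\Lambda_0=CnM^2$. We obtain at most $C$ steps, of total duration at most $M^{-2}$, which map $u$ to within $CM^{-2}$ of the next ideal vector, up to a phase.

Concatenate these lists over the at most $C\gamma M$ slices, computing each list from its starting time. The starting times are sums of polynomially many fractions with denominators at most $\Lambda_0^C$, so they have polynomial bit length.

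Define the track as follows. At the end of a slice, $u_l$ is the ideal vector with the appropriate phase. Inside a slice, $u_l=E_lu_{l-1}$. A slice has boundedly many steps, so tameness gives $\|u_l\|_{(4)}\le\Lambda_0^C$. The defect and the duration are both at most $C\gamma/M$. We take $M=\lceil C\gamma/\epsilon\rceil$ and $\Lambda=\Lambda_0^C$. \qed

\subsection{Proof of Theorem~\ref{main}}

Membership in $\BQP$ is Proposition~\ref{member}. We prove hardness. Take a circuit as in Section~\ref{prel}, with output state $u$. Let $\epsilon_0$ be a small rational constant, to be fixed at the end.

\medskip\noindent{\bf Step 1. The instance.}
Put $\theta=\epsilon_0/n^2$, and apply Theorem~\ref{gates} with $\epsilon=\epsilon_0\theta/n$. Let $T_1\le\epsilon$ be the duration of the programme. Append a step with $c=0$ and $\tau=\theta$, and extend the track by repeating its last vector. By \eqref{Utame}, the defect increases by at most $Cn\theta$. The final time is $T=T_1+\theta$.

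Enlarge $\Lambda$ polynomially, so that the new programme is $\Lambda$-bounded and $\Lambda\ge n/\epsilon_0$. Build the beam of Definition~\ref{beam}, and let
\[
\C=z_1(T)+[0,2R]\times[-R,R]^2 .
\]
Let $\Psi_0'$ be the normalization of $\J_0\phi^{\otimes N}$. Set $\Psi(t)=e^{-itH}\Psi_0'$ and $\Psi^a=\J_T(u\otimes\Gamma)$, absorbing the phase of the track into $\Gamma$. By Theorem~\ref{coll} and \eqref{cut0},
\begin{equation}\label{close}
\|\Psi(T)-\Psi^a\|\le\epsilon':=C\epsilon_0/n .
\end{equation}

\medskip\noindent{\bf Step 2. The main contribution.}
The first two Hermite functions satisfy $\int_0^\infty\varphi_0\varphi_1=(2\pi)^{-1/2}$. So the probability that $X_1>0$ in the state $u$ is
\[
p=\frac12+\frac{\la u|\mathsf X_1u\ra}{\sqrt{2\pi}} .
\]
It is at least $0.81$ or at most $0.19$, according to the answer.

Let $\Pi$ be the indicator of the configurations that have one electron in each ball of radius $R$ around the points $z_j(T)$. Let $\Sigma=\{x\in\RR^3:|x\cdot e_3|\le R\}$, a slab that contains $\C$. At time $T$ the centres of the beam electrons have third coordinate at least $g\theta$. Hence $\N_\Sigma=n$ and $\N_\C\le1$ where $\Pi=1$.

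We have $\Pi\Psi^a=\Psi^a$ and $\|\vartheta(u\otimes\Gamma)\|=\|\Psi^a\|\ge1-\epsilon'$. Moreover $\la\Psi^a|\N_\C\Psi^a\ra=\|\mathbf 1_{X_1>0}\,\vartheta(u\otimes\Gamma)\|^2$. Therefore \eqref{close} gives
\begin{equation}\label{good}
\big|\la\Psi(T)|\Pi\N_\C\Psi(T)\ra-p\big|\le4\epsilon',\qquad\|(1-\Pi)\Psi(T)\|\le\epsilon' .
\end{equation}

\medskip\noindent{\bf Step 3. Stray electrons.}
Since $\N_\C$ has norm $N$, which is much larger than $1/\epsilon'^2$, the configurations with $\Pi=0$ need a separate argument. We use the conservation of the energy in the rest frame of the beam,
\[
\mathcal E=\frac12\sum_j\|(-i\nabla_j-ge_3)\Psi\|^2+g\la\Psi|V\Psi\ra .
\]
It is conserved because the energy and the total momentum are. Initially only the $n$ register electrons move in this frame, and all distances are at least $D/4$. Hence $2\mathcal E\le ng^2+O_*(D^2)$.

Define
\[
f(t,x)=\big(g(t-T_1)-x\cdot e_3\big)_+,\qquad\mathcal I(t)=\sum_j\|f(t,x_j)\Psi(t)\|^2 .
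\]
All arrival times satisfy $s_j\le T_1-1/D$. So $f(0,x_j)=0$ on the support of $\Psi_0'$, and $\mathcal I(0)=0$. The virial identity and $V\ge0$ give
\[
\dot{\mathcal I}=2\re\sum_j\big\la f(t,x_j)\Psi\,\big|\,(g+ie_3\cdot\nabla_j)\Psi\big\ra\le2\sqrt{\mathcal I}\,\sqrt{2\mathcal E}.
\]
Thus $\mathcal I(T)\le2\mathcal ET^2$. On $\Sigma$ we have $f(T,\cdot)\ge g\theta-R$, and so
\[
\la\Psi(T)|\N_\Sigma\Psi(T)\ra\le\frac{2\mathcal ET^2}{(g\theta-R)^2}\le n\Big(1+\frac{T_1}\theta\Big)^2+O_*(1/D)\le n+4\epsilon_0 ,
\]
if $C_2$ is large. Subtracting the part where $\Pi=1$ and using \eqref{good}, we get
\[
0\le\la\Psi(T)|(1-\Pi)\N_\C\Psi(T)\ra\le\la\Psi(T)|\N_\Sigma\Psi(T)\ra-n\|\Pi\Psi(T)\|^2\le4\epsilon_0+n\epsilon'^2 .
\]
Together with \eqref{good}, this yields $|\la\Psi(T)|\N_\C\Psi(T)\ra-p|\le C\epsilon_0$.

\medskip\noindent{\bf Step 4. Rational data.}
Changing the normalized initial state by $\delta$ changes the expectation of $\N_\C$ by at most $2N\delta$. By \eqref{cut0}, replacing $\Psi_0'$ by $\Psi_0/\|\Psi_0\|$ therefore costs at most $CN^2e^{-R^2/C}\le C/R\le C\epsilon_0$.

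Translate the whole configuration by $-z_1(T)$, so that $\C$ has integer vertices. Then round the initial centres to rational points, within $\epsilon_0/N^2$. This can be done in polynomial time by Euler's scheme. Since $\|\phi_{q,v}-\phi_{q',v}\|\le|q-q'|$, estimate \eqref{had} shows that the expectation changes by at most $C\epsilon_0$. It also shows that the determinant has norm at least $\frac12$.

For small $\epsilon_0$, the final expectation is thus at least $\frac23$ or at most $\frac13$, according to the answer. It remains to return to atomic units. The width is $\sigma=g$, lengths are multiplied by $g$, and the time by $g^2$. The velocities become $0$ and $e_3$. All these data, and $N$, are bounded by a fixed power of $\Lambda$, hence by a polynomial in the size of the circuit. \qed

\section{Appendix: membership in $\BQP$}

Efficient quantum simulation of Coulomb dynamics is not new \cite{Kas,FWS}. We include a short proof that covers exactly the problem of Definition~\ref{ED}.

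We use the following standard algorithms for $d$ fermionic modes \cite{AL,OGKL,Kiv}. They run in time polynomial in $d$, the size of the coefficients, the evolution time and the inverse accuracy. One can prepare a given Slater determinant, evolve it under a given Hamiltonian with one-body and two-body terms, and estimate the expectation of a given one-body operator.

\begin{prop}\label{member}
{\sc Electron Density} belongs to $\BQP$.
\end{prop}

\begin{proof}
We work in the rescaled units, in which all data are bounded by $\Lambda^2$. It suffices to approximate $\Psi(T)$ within $1/(100N)$. Let $\mathcal M=\sum_j(|x_j|^2-\Delta_j)$. Then
\[
C^{-1}\|F\|_{(4)}\le\|\mathcal M^2F\|\le CN^2\|F\|_{(4)}.
\]
The operator $\mathcal M$ acts on determinants by the Leibniz rule. Hadamard's inequality and the promise therefore give $\|\Psi(0)\|_{(4)}\le\Lambda^C$.

\smallskip
{\sl Step 1. Regularization.} Let $V_\delta$, $H_\delta$ and $\Psi_\delta$ be obtained by replacing $|x|^{-1}$ with $(|x|^2+\delta^2)^{-1/2}$, where $\delta\le1$. The difference of these two functions has norm $C\sqrt\delta$ in $L^2(\RR^3)$.

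By Hardy's inequality, $\|gVF\|\le\frac14\|\Delta F\|+\Lambda^C\|F\|$. Since $\|H\Psi(t)\|$ is conserved, $\|\Delta\Psi(t)\|\le\Lambda^C$. The embedding $H^2(\RR^3)\subset L^\infty(\RR^3)$, applied in one variable of each pair, gives $\|(V-V_\delta)\Psi(t)\|\le\Lambda^C\sqrt\delta$. By Duhamel's formula,
\[
\|\Psi(T)-\Psi_\delta(T)\|\le\Lambda^C\sqrt\delta .
\]

{\sl Step 2. Moments.} The function $\widetilde\Psi=e^{-it\Delta/2}\Psi_\delta$ solves $i\partial_t\widetilde\Psi=gV_\delta(x-it\nabla)\widetilde\Psi$. Let $O$ be a monomial of degree $k\le4$. Its commutator with $V_\delta(x-it\nabla)$ is a sum of boundedly many terms. Each is, up to a bounded constant, of the form $t^a(\partial^\alpha V_\delta)(x-it\nabla)O'$, with $a,|\alpha|\le4$ and $\deg O'<k$. The derivatives of $V_\delta$ that appear are bounded by $(\Lambda/\delta)^C$. Induction on $k$ gives
\[
\sup_{t\le T}\|\Psi_\delta(t)\|_{(4)}\le(\Lambda/\delta)^C .
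\]

{\sl Step 3. Truncation.} Let $\mathcal P$ project every electron onto the eigenfunctions of $|x|^2-\Delta$ with eigenvalue at most $M$. There are $d\le CM^3$ of them. The projection commutes with $\mathcal M$, and $\mathcal M\ge M$ on its kernel. Hence
\[
\|(1-\mathcal P)\Psi_\delta\|+\|H_\delta(1-\mathcal P)\Psi_\delta\|\le(\Lambda/\delta)^C\|\mathcal M(1-\mathcal P)\Psi_\delta\|\le(\Lambda/\delta)^C/M .
\]
By Duhamel's formula,
\[
\big\|\Psi_\delta(T)-e^{-iT\mathcal PH_\delta\mathcal P}\mathcal P\Psi(0)\big\|\le(\Lambda/\delta)^C/M .
\]
We choose first $1/\delta$, and then $M$, as large powers of $\Lambda$.

We are left with a Slater determinant $\mathcal P\Psi(0)$, a Hamiltonian $\mathcal PH_\delta\mathcal P$ with one-body and two-body terms, and a one-body observable $\mathcal P\N_\C\mathcal P$, all on $d$ modes. Their coefficients are polynomially bounded integrals in dimension at most six. Quadrature computes them to inverse polynomial accuracy in polynomial time. The Gram matrix of the projected orbitals has trace at most $N$ and determinant at least $1/16$. Its smallest eigenvalue is therefore at least $1/(16e)$, and orthonormalization is stable. The algorithms recalled above conclude the proof.
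\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} D.~S. Abrams, S. Lloyd, \emph{Simulation of many-body Fermi systems on a universal quantum computer}, Phys. Rev. Lett. 79 (1997), 2586.
\bibitem{AHN} R. Adami, M. Hauray, C. Negulescu, \emph{Decoherence for a heavy particle interacting with a light particle: new analysis and numerics}, arXiv:1310.7199.
\bibitem{ABC} F. Arzani, R.~I. Booth, U. Chabaud, \emph{Can effective descriptions of bosonic systems be considered complete?}, preprint (2025).
\bibitem{BHST} N. Bao, P. Hayden, G. Salton, N. Thomas, \emph{Universal quantum computation by scattering in the Fermi--Hubbard model}, arXiv:1409.3585.
\bibitem{BP} K. Beauchard, E. Pozzoli, \emph{Examples of small-time controllable Schr\"odinger equations}, arXiv:2407.05698.
\bibitem{CP} T. Chambrion, E. Pozzoli, \emph{Small-time bilinear control of Schr\"odinger equations with application to rotating linear molecules}, arXiv:2207.03818.
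\bibitem{CGW} A.~M. Childs, D. Gosset, Z. Webb, \emph{Universal computation by multiparticle quantum walk}, Science 339 (2013), 791--794.
\bibitem{CZ} J.~I. Cirac, P. Zoller, \emph{Quantum computations with cold trapped ions}, Phys. Rev. Lett. 74 (1995), 4091.
\bibitem{CLS} E.~D. Courant, M.~S. Livingston, H.~S. Snyder, \emph{The strong-focusing synchrotron: a new high energy accelerator}, Phys. Rev. 88 (1952), 1190.
\bibitem{DN} A. Duca, V. Nersesyan, \emph{Bilinear control and growth of Sobolev norms for the nonlinear Schr\"odinger equation}, preprint (2021).
\bibitem{FWS} D. Fang, X. Wu, A. Soffer, \emph{On the Trotter error in many-body quantum dynamics with Coulomb potentials}, preprint (2025).
\bibitem{Fey} R.~P. Feynman, \emph{Simulating physics with computers}, Int. J. Theor. Phys. 21 (1982), 467--488.
\bibitem{JZ} E. Joos, H.~D. Zeh, \emph{The emergence of classical properties through interaction with the environment}, Z. Phys. B 59 (1985), 223--243.
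\bibitem{JKLP} S.~P. Jordan, H. Krovi, K.~S.~M. Lee, J. Preskill, \emph{BQP-completeness of scattering in scalar quantum field theory}, Quantum 2 (2018), 44.
\bibitem{Kas} I. Kassal, S.~P. Jordan, P.~J. Love, M. Mohseni, A. Aspuru-Guzik, \emph{Polynomial-time quantum algorithm for the simulation of chemical dynamics}, Proc. Natl. Acad. Sci. USA 105 (2008), 18681--18686.
\bibitem{Kiv} I.~D. Kivlichan et al., \emph{Quantum simulation of electronic structure with linear depth and connectivity}, Phys. Rev. Lett. 120 (2018), 110501.
\bibitem{KLM} E. Knill, R. Laflamme, G.~J. Milburn, \emph{A scheme for efficient quantum computation with linear optics}, Nature 409 (2001), 46--52.
\bibitem{LB} S. Lloyd, S.~L. Braunstein, \emph{Quantum computation over continuous variables}, Phys. Rev. Lett. 82 (1999), 1784.
\bibitem{NC} M.~A. Nielsen, I.~L. Chuang, \emph{Quantum Computation and Quantum Information}, Cambridge University Press, 2000.
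\bibitem{OIWF} B. O'Gorman, S. Irani, J. Whitfield, B. Fefferman, \emph{Electronic structure in a fixed basis is QMA-complete}, arXiv:2103.08215.
\bibitem{OAI} OpenAI, \emph{QMA-hardness of continuum Coulomb energy with unit nuclear charges}, preprint (2026), github.com/openai/math.
\bibitem{OGKL} G. Ortiz, J.~E. Gubernatis, E. Knill, R. Laflamme, \emph{Quantum algorithms for fermionic simulations}, Phys. Rev. A 64 (2001), 022319.
\bibitem{Rud} D. Rudolph, A. Motamedi, D. Sambrani, H.~R. Naeij, U. Chabaud, S. Gharibian, S. Mehraban, \emph{A physical and universal model of bosonic computations with Solovay--Kitaev theorem}, arXiv:2609.40226.
\bibitem{ZLLW} Y. Zheng, J. Leng, Y. Liu, X. Wu, \emph{On the computational complexity of Schr\"odinger operators}, arXiv:2411.05120.
\end{thebibliography}

\end{document}
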